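\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\usepackage[paper=a4paper]{geometry}
\usepackage{hyperref}

\title{Subsemigroup growth of free semigroups by direct counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey, Finn-Sell and Snocken proved that free semigroups of finite rank at least $2$ have subsemigroup growth of strict type $n^n$. We give a proof of less than a page, which places the number $a_n$ of subsemigroups of Rees index $n$ between two binomial coefficients and yields the stronger statement $\log a_n \sim n\log n$. Their explicit bounds are recovered by a separate short argument. We also refine the method to show that $\log a_n=n\log n-2n\log\log n+O(n)$.
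\end{abstract}

\section{Introduction}

Subgroup growth studies a finitely generated group through the number of its subgroups of each finite index. A basic example is the free group of rank $r\ge2$, whose growth has strict type $n^n$ \cite[Cor 2.2]{LS}. For semigroups one can ask the same question with the Rees index, the size of the complement, which goes back to Jura \cite{Jura} and is surveyed in \cite{CM}. For the free semigroup of rank one this amounts to counting numerical semigroups by genus, and Zhai \cite{Zhai} showed that their number is asymptotic to a constant multiple of the Fibonacci numbers.

Higher rank was treated by Bailey, Finn-Sell and Snocken \cite{BFS}. Writing $a_n(FS_r)$ for the number of index $n$ subsemigroups of the free semigroup $FS_r$, they proved for every $r\ge2$ that:
\begin{enumerate}
\item $FS_r$ has subsemigroup growth of strict type $n^n$ \cite[Cor 4.8]{BFS},
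\item $L(n,r)\le a_n(FS_r)\le(r-1)^n(n+1)(n!)^2$, for an explicit binomial sum $L(n,r)$ \cite[Thms 4.2 and 4.6]{BFS}.
\end{enumerate}
The first statement is their main theorem, and they deduce it from the second. Adapting work of Bras-Amor\'os \cite{BA} in rank one, they arrange the subsemigroups in a tree and determine the largest number of descendants of a node on each level. The hard step \cite[Prop 4.4]{BFS} is an injection between two sets of minimal generators. It is defined in nine pieces, and its injectivity involves 36 cases.

In this paper we count the complements directly, and show that
\[
\binom{(m+1)^2}{n-m}\le a_n(FS_r)\le\binom{rn^2}{n}\qquad(0\le m\le n).
\]
The lower bound comes from words in which a second letter occurs at most once. The upper bound holds because each missing word is a letter flanked by two shorter words, each missing or empty, and the unordered set of these descriptions determines the subsemigroup. Neither bound uses the tree or minimal generators. Together they give (1), and moreover $\log a_n(FS_r)\sim n\log n$, whereas the upper bound in (2) only gives $(2+o(1))n\log n$.

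The factorisation that we use has a history. Campbell, Robertson, Ru\v{s}kuc and Thomas \cite[Thm 3.1]{CRRT} generate a subsemigroup by products of this shape, which they find by cutting a word at its shortest prefix in the subsemigroup. The same shape is obtained for minimal generators in \cite[Lemma 3.3]{BFS}, by induction on the index. Here it is applied to the complement and used as a code. No result from the literature is assumed in our proofs.

Sections \ref{sect:prelim} and \ref{sect:growth} contain the whole proof of the main theorem, and the rest of the paper is supplementary. In Section \ref{sect:gens} we recover (2), with a count of leaves in place of the injection. In Section \ref{sect:sharp} we determine $a_n(FS_r)$ up to an exponential factor. Finally, in Section \ref{sect:ideals}, we note that the same code gives the strict type of ideal growth.

\section{Preliminaries}\label{sect:prelim}

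Fix an alphabet $X$ of $r\ge2$ letters, two of which are called $a$ and $b$. Let $FS_r=X^+$ be the semigroup of non-empty words, and let $\epsilon$ be the empty word. Words are compared in the \textbf{shortlex order}: by length, with ties broken lexicographically.

The \textbf{gaps} of a subsemigroup $\Lambda\subseteq FS_r$ are the elements of $G=FS_r\setminus\Lambda$, and its \textbf{index} is $|G|$. A set $G\subseteq FS_r$ is the set of gaps of a subsemigroup exactly when
\begin{equation}\label{gap}
uv\in G\ \Longrightarrow\ u\in G\text{ or }v\in G\qquad\text{for all }u,v\in FS_r. \tag{$*$}
\end{equation}
When $|G|=n$ we list the elements of $G_\epsilon=G\cup\{\epsilon\}$ as $\epsilon=w_0<w_1<\dots<w_n$.

Put $s_n(FS_r)=\sum_{i=1}^na_i(FS_r)$. As in \cite{BFS}, the growth has \textbf{strict type} $f(n)$ if $\log s_n(FS_r)/\log f(n)$ lies between two positive constants for all large $n$. Logarithms are to base $2$. We use the standard estimates $(N/k)^k\le\binom Nk\le(eN/k)^k$ for $1\le k\le N$.

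\begin{lemma}\label{split}
Every gap $w_k$ can be written as $w_igw_j$ with $g\in X$ and $0\le i,j<k$.
\end{lemma}

\begin{proof}
Write $w_k=xgy$, where $x$ is the longest proper prefix of $w_k$ in $G_\epsilon$ and $g$ is a letter. If $y\ne\epsilon$, then $xg\notin G$ by the choice of $x$, so $y\in G$ by \eqref{gap}. Thus $x$ and $y$ lie in $G_\epsilon$, and both are shorter than $w_k$.
\end{proof}

\section{Subsemigroup growth}\label{sect:growth}

In this section we prove the two binomial bounds and deduce the main theorem.

\subsection{Lower bound}

\begin{thm}\label{lower}
For $0\le m\le n$, $\displaystyle a_n(FS_r)\ge\binom{(m+1)^2}{n-m}$.
\end{thm}

\begin{proof}
Let $G$ consist of $a,a^2,\dots,a^m$ and any $n-m$ of the $(m+1)^2$ words $a^iba^j$ with $0\le i,j\le m$. When a word of $G$ is cut into two non-empty factors, one of them contains no $b$, and so is among $a,\dots,a^m$. Hence $G$ satisfies \eqref{gap}.
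\end{proof}

\subsection{Upper bound}

\begin{thm}\label{upper}
For $n\ge1$, $\displaystyle a_n(FS_r)\le\binom{rn^2}{n}$.
\end{thm}

\begin{proof}
For each of the $n$ gaps choose one triple $(i,g,j)$ as in Lemma \ref{split}. The chosen triples form an $n$-element subset $C$ of $\{0,\dots,n-1\}\times X\times\{0,\dots,n-1\}$, so it suffices to recover the gaps from $C$. Suppose that $w_0,\dots,w_{k-1}$ have been found. Then we know the words $w_igw_j$ with $(i,g,j)\in C$ and $i,j<k$. All of them are gaps, and one of them is $w_k$. Therefore $w_k$ is the least of them that exceeds $w_{k-1}$.
\end{proof}

\begin{cor}\label{main}
For $r\ge2$ and $n\ge16$,
\[
\left(\frac{n}{2\log^2n}\right)^n\le a_n(FS_r)\le(ern)^n.
\]
Hence $\log s_n(FS_r)\sim\log a_n(FS_r)\sim n\log n$, and $FS_r$ has subsemigroup growth of strict type $n^n$.
\end{cor}

\begin{proof}
Theorem \ref{upper} gives $a_n(FS_r)\le(ern)^n$ for all $n\ge1$, and so $s_n(FS_r)\le n(ern)^n$. For the lower bound take $m=\lfloor n/\log n\rfloor$ in Theorem \ref{lower}. Then $(m+1)^2\ge n^2/\log^2n\ge n$ and $n^m\le2^n$, so
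\[
s_n(FS_r)\ge a_n(FS_r)\ge\left(\frac{n}{\log^2n}\right)^{n-m}\ge2^{-n}\left(\frac{n}{\log^2n}\right)^n.\qedhere
\]
\end{proof}

\section{Minimal generators}\label{sect:gens}

The upper bound of \cite{BFS} can be better than Theorem \ref{upper} for small $n$, so we now prove their explicit bounds as well. The \textbf{minimal generators} of $\Lambda$ are the elements of $MG(\Lambda)=\Lambda\setminus\Lambda^2$. Deleting any set of them from $\Lambda$ leaves a subsemigroup. Let
\[
p(n,r)=(n+1)\big((r-1)n+r\big).
\]
The next result replaces \cite[Lemma 4.1, Prop 4.4 and Cor 4.5]{BFS}. Its proof counts the leaves of a tree of prefixes, in the manner of Schreier's index formula for free groups.

\begin{propn}\label{schreier}
If $\Lambda$ has index $n$ then $|MG(\Lambda)|\le p(n,r)$, with equality if $\Lambda$ is a two-sided ideal.
\end{propn}

\begin{proof}
Let $P$ be the set of words in $G_\epsilon$ all of whose prefixes lie in $G_\epsilon$, and let $B=PX\setminus P$. The set $PX$ has $r|P|$ elements and contains all of $P$ except $\epsilon$, so
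\[
|B|=(r-1)|P|+1\le(r-1)n+r.
\]
Write a minimal generator as $uy$, where $u$ is its shortest prefix in $\Lambda$. Then $u\in B$, and $y\in G_\epsilon$ because $uy\notin\Lambda^2$. Hence $MG(\Lambda)\subseteq BG_\epsilon$, which gives the inequality.

If $\Lambda$ is an ideal, then $G_\epsilon$ is closed under taking prefixes and suffixes. Thus $P=G_\epsilon$ and $|B|=(r-1)n+r$. For $u\in B$ and $y\in G_\epsilon$, the word $uy$ lies in $\Lambda$ and $u$ is its shortest prefix in $\Lambda$, so these $p(n,r)$ products are distinct. If $uy=vv'$ with $v\in\Lambda$, then $v'$ is a suffix of $y$ and so is not in $\Lambda$. Hence each product is a minimal generator.
\end{proof}

The bounds now follow as they do in \cite{BFS}.

\begin{thm}\label{explicit}
For $r\ge2$ and $n\ge1$,
\[
L(n,r):=\sum_{m=0}^n\binom{p(m,r)-1}{n-m}\le a_n(FS_r)\le(r-1)^n(n+1)(n!)^2.
\]
\end{thm}

\begin{proof}
Deleting the first $m$ words of $FS_r$ leaves an ideal, which has $p(m,r)$ minimal generators. Keep its least element, and delete any $n-m$ of the other minimal generators. The result is a subsemigroup of index $n$ whose least element determines $m$. This proves the lower bound.

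If $\Lambda$ has index $k\ge1$ and largest gap $f$, then every product of two elements of $\Lambda\cup\{f\}$ lies in $\Lambda$. So $\Lambda\cup\{f\}$ is a subsemigroup of index $k-1$ with $f$ as a minimal generator, and therefore $a_k(FS_r)\le p(k-1,r)\,a_{k-1}(FS_r)$. Since $a_0(FS_r)=1$ and
\[
p(k-1,r)=k\big((r-1)k+1\big)\le(r-1)k(k+1),
\]
the upper bound follows by induction.
\end{proof}

\section{Subsemigroup growth up to an exponential factor}\label{sect:sharp}

In this section we show that the lower bound in Corollary \ref{main} is the accurate one. Call a gap \textbf{near} if it equals $xu$ or $ux$ for some $x\in G_\epsilon$ and some word $u$ of length $1$ or $2$. Let $K$ consist of $\epsilon$ and the near gaps. These will play the part of the powers of $a$ in Theorem \ref{lower}.

\begin{lemma}\label{near}
Every gap $w\notin K$ can be written as $xgy$ with $x,y\in K$ and $g\in X$.
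\end{lemma}

\begin{proof}
Let $x$ be the longest prefix of $w$ in $K$. As $w\notin K$, at least three letters follow $x$, so $w=xgg'z$ with $g,g'\in X$ and $z\ne\epsilon$. Neither $xg$ nor $xgg'$ is a gap, for it would be near and longer than $x$. By \eqref{gap}, both $g'z$ and $z$ are gaps, and so $y=g'z$ is near.
\end{proof}

\begin{thm}\label{sharp}
For fixed $r\ge2$, $\log a_n(FS_r)=n\log n-2n\log\log n+O(n)$.
\end{thm}

\begin{proof}
By Corollary \ref{main} only the upper bound is needed. Given a set of $n\ge2$ gaps, of which $m$ are near, record:
\begin{enumerate}
\item the set $I\subseteq\{1,\dots,n\}$ of the subscripts of the near gaps;
\item a set of triples $(i,u,\text{side})$, one for each near gap, expressing it as $w_iu$ or $uw_i$ with $|u|\in\{1,2\}$;
\item a set of triples $(i,g,j)$ with $i,j\in I\cup\{0\}$, one for each other gap, expressing it as $w_igw_j$.
\end{enumerate}
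Each triple builds a gap from earlier elements of $G_\epsilon$, so these data determine the gaps exactly as in Theorem \ref{upper}. The set in (2) is a subset of a fixed set of size $2(r+r^2)n$. Therefore
\[
a_n(FS_r)\le2^n\cdot2^{2(r+r^2)n}\cdot\max_{0\le m\le n}\binom{r(m+1)^2}{n-m}.
\]
Put $t=m+1$. Since $1/(n-m)!=\binom nm m!/n!\le2^nt^m/n!$ and $t\le2^n$, we have
\[
\binom{rt^2}{n-m}\le\frac{r^nt^{2(n-m)}}{(n-m)!}\le\frac{(2r)^n}{n!}\,t^{2n-m}\le\frac{(4r)^n}{n!}\,t^{2n-t}.
\]
Let $T=4n/\log n$, so that $T\ge\sqrt n$. We claim that $t^{2n-t}\le T^{2n}$. This is clear if $t\le T$, and if $t>T$ it follows from $(t/T)^{2n}\le2^{2nt/T}=n^{t/2}\le t^t$. As $n!\ge(n/e)^n$, the maximum above is at most $(64er\,n/\log^2n)^n$.
\end{proof}

\section{Ideal growth}\label{sect:ideals}

Strict type is defined for ideals just as for subsemigroups. The following is \cite[Thms 6.1 and 6.8]{BFS}.

\begin{thm}
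For $r\ge2$, the left, right and two-sided ideal growth of $FS_r$ all have strict type $2^n$.
\end{thm}

\begin{proof}
For a right ideal, $G_\epsilon$ is closed under taking prefixes, so every triple in the proof of Theorem \ref{upper} can be chosen with $j=0$. Hence there are at most $\binom{rn}{n}\le(er)^n$ right ideals of index $n$. Reversing words gives the same bound for left ideals.

For $n\ge2r^2$ choose $k\ge2$ with $2r^k\le n<2r^{k+1}$. Deleting all words of length less than $k$, and any set of words of length $k$, leaves a two-sided ideal of index between $1$ and $r+\dots+r^k<n$. There are $2^{r^k}>2^{n/(2r)}$ such ideals.
\end{proof}

\section{Further work}

By Theorem \ref{sharp}, $a_n(FS_r)^{1/n}$ has the order of magnitude of $n/\log^2n$ whatever the rank $r\ge2$. The rank affects only the exponential factor, which our bounds do not identify.

\begin{question}
Does $a_n(FS_r)^{1/n}\,(\log^2n)/n$ converge as $n\to\infty$, and if so, how does the limit depend on $r$?
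\end{question}

\end{document}
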